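\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\lvert\log\varepsilon\rvert}
\newcommand{\U}{\mathcal U_*}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Local minimizers of the Landau--de Gennes energy\\ in a random suspension of spherical colloid particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study disclination lines in a nematic liquid crystal that contains randomly placed spheres with homeotropic anchoring. We use the Landau--de~Gennes model, in the limit where the spheres are large compared with the correlation length. No disclination is topologically required, and we find the density at which the spheres nevertheless begin to trap them. For about $N$ unit spheres in a container of size $R$, the threshold is $N\sim R^{3/2}$. Well below it, with high probability, every configuration of logarithmic energy relaxes to one of bounded energy without crossing a barrier of leading order. Well above it, and up to a fixed volume fraction, any prescribed knot or link occurs with high probability as the line defect of a local minimizer, which is protected by a barrier of leading order.
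\end{abstract}

\section{Introduction}

Colloid particles in a nematic liquid crystal can become entangled with disclination lines. Experiments have produced dimers and wires bound by disclination loops \cite{Rav}, knots and links woven through arrays of spheres \cite{Tka}, and soft solids whose strength comes from a frozen network of lines \cite{Wood}. Such states are not explained by topology. The complement of finitely many disjoint balls is simply connected, so a loop under tension could in principle slide past every particle and shrink away.

The rigorous theory has concentrated on one particle. Alama, Bronsard and Lamy \cite{ABL} showed that a small sphere with sufficiently strong anchoring carries a Saturn ring, while the axially symmetric minimizer around a large sphere has a single point defect. A ring around a large sphere was obtained in \cite{ABGL} under an additional mirror symmetry, and the far field of a particle was analysed in \cite{ABLV}. Line defects of minimizers in general domains were described by Canevari \cite{Can}, and Canevari and Orlandi \cite{CO1,CO2} identified their energy with length by $\Gamma$-convergence. For finitely many large spheres the minimal energy stays bounded, so these results give no line at all in the ground state.

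In this paper we ask when a suspension of large spheres has \emph{metastable} line defects, and which curves they can follow. We answer both questions for a dilute random suspension, without symmetry assumptions.

We take the particle radius $r_0$ as the unit of length. The centres form a finite set $P\subset B_R\subset\R^3$, where $R\ge2$, and distinct centres are at distance greater than $2$. The nematic fills
\[
\Omega=B_{2R}\setminus\bigcup_{p\in P}\overline{B_1(p)} .
\]
Its state is a map $Q$ into the space $\mathcal S_0$ of symmetric traceless $3\times3$ matrices, with energy
\[
E_\eps(Q)=\int_\Omega e_\eps(Q)\,dx,\qquad e_\eps(Q)=\frac12|\nabla Q|^2+\frac1{\eps^2}f(Q).
\]
Here $\eps=\sqrt L/r_0$, where $L$ is the elastic constant, so $\eps\to0$ is the large particle limit of \cite{ABL}. The potential is
\[
f(Q)=a_0-\frac{a_1}2\tr Q^2-\frac{a_2}3\tr Q^3+\frac{a_3}4(\tr Q^2)^2,\qquad a_1,a_2,a_3>0,
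\]
normalized by $\min f=0$. For some $s_*>0$, it vanishes exactly on
\[
\U=\{s_*(n\otimes n-I/3):n\in\mathbb S^2\}\simeq\R P^2 .
\]
Let $g\colon\R^3\setminus\Omega\to\U$ have director $(x-p)/|x-p|$ on $\overline{B_1(p)}$ and director $(0,0,1)$ outside $B_{2R}$. The admissible class, with the $H^1$ topology, is
\[
\A=\{Q\in H^1(\Omega;\mathcal S_0):Q=g\text{ on }\partial\Omega\}.
\]

A disclination costs $\kappa\Le$ per unit length, where $\kappa=\pi s_*^2/2$. We measure metastability on the same scale. A $C^1$ link $\Gamma\subset\overline\Omega$ is called \emph{pinned} if there are $c>0$ and, for all small $\eps$, maps $Q_\eps\in\A$ with the following properties:
\begin{itemize}
\item every continuous path in $\A$ from $Q_\eps$ to a map of smaller energy reaches the level $E_\eps(Q_\eps)+c\Le$;
\item the measures $e_\eps(Q_\eps)\,dx/\Le$ converge weakly to $\kappa\,\mathcal H^1\llcorner\Gamma$ on $\overline\Omega$.
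\end{itemize}
In particular $Q_\eps$ is a local minimizer of $E_\eps$.

In the opposite direction, the suspension is called \emph{free} if for all $M,\eta>0$ there are $C,\eps_0>0$ such that the following holds for $\eps<\eps_0$. Every $Q\in\A$ with $E_\eps(Q)\le M\Le$ can be joined to a map of energy at most $C$ by a continuous path along which
\[
E_\eps\le E_\eps(Q)+\eta\Le .
\]
A free suspension has no pinned link. Weak limits of maps of bounded energy belong to $H^1(\Omega;\U)$ and are orientable \cite{BZ}, so they carry no disclination.

From now on $P$ is the \emph{hard-sphere gas} of activity $\rho$. This is the Poisson process of intensity $\rho$ in $B_R$, conditioned on all mutual distances being greater than $2$. The relevant parameter turns out to be
\[
X=\rho^2R^3 .
\]

\paragraph{Few particles.}
In Section~\ref{sec:few} we prove:

\begin{thm}\label{thm:few}
There is a universal constant $C$ such that the suspension is free with probability at least $1-CX$.
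\end{thm}

The theorem applies to all configurations of logarithmic energy, whether or not they are equilibria. It does not follow from $\Gamma$-convergence alone, which provides competitors but no paths leading to them. We construct the paths in Proposition~\ref{prop:descent}.

\paragraph{Many particles.}
In Section~\ref{sec:many} we prove:

\begin{thm}\label{thm:many}
There is a universal $\rho_0>0$ with the following property. For every smooth link $K\subset B_1$ and every $\sigma>0$ there are $c,C>0$ such that, for all $\rho\le\rho_0$ and $R\ge2$:
\begin{enumerate}
\item[(i)] with probability at least $1-C\exp(-cX^{1/3})$, there is a pinned link that is isotopic to $K$ and lies within Hausdorff distance $\sigma R$ of $RK$;
\item[(ii)] with probability at least $1-C\exp(-cX)$, there are at least $cX$ links isotopic to $K$, contained in disjoint balls, such that the union of every nonempty subfamily is pinned.
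\end{enumerate}
\end{thm}

Away from the link, the local minimizers converge along subsequences to a harmonic map with isolated singularities. Its director is reversed exactly along the loops that have odd linking number with the link (Proposition~\ref{prop:pinned}).

For small $\rho$ the number of particles is $N\sim\rho R^3$. The two theorems therefore locate the transition at
\[
N\sim R^{3/2},\qquad\text{that is, at volume fraction }\sim R^{-3/2}.
\]
At this density a given straight line across the container meets a particle only with probability $O(R^{-1/2})$. At any fixed $\rho\le\rho_0$, part (ii) gives a number of metastable states that is exponential in the volume, including states with a positive length of disclination per unit volume.

The exponent has a geometric explanation. A line bent over one sphere slips off sideways. Two nearby spheres can hold it, because their slipping directions can be orthogonal. The mean number of such pairs is of order $X$. Theorem~\ref{thm:few} shows that no other arrangement, however many particles it involves, is effective at a lower density.

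Several ideas come from earlier work. Local minimizers were obtained from $\Gamma$-convergence by Kohn and Sternberg \cite{KS}, and for Ginzburg--Landau vortex lines by Montero, Sternberg and Ziemer \cite{MSZ}. Proposition~\ref{prop:strict} is an obstacle version, for curves, of White's passage from stability to local minimality among currents \cite{Whi}. Cheng \cite{Che} used twisting to stabilize closed geodesics in convex hypersurfaces. Our paths are modelled on Almgren--Pitts interpolation \cite{Pit} and on the extension arguments of \cite{Luc,Can}. Lipschitz percolation is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. It was applied to the pinning of interfaces in \cite{DDS}, by means of a comparison principle that is not available for curves in space.

The results have some limits. The particles are held fixed, and the limit $\eps\to0$ is taken after $P$ has been drawn. The link type is that of the limiting defect; we do not analyse the core. Dense suspensions such as those of \cite{Wood} are not covered. We also do not settle the question, raised in \cite{ABL}, of whether the ground state around one large sphere is axially symmetric.

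The paper is organized as follows. Section~\ref{sec:exist} shows that stable taut links are pinned. Section~\ref{sec:few} treats suspensions below the threshold, and Section~\ref{sec:many} those above it.

\paragraph{Notations.}
A \emph{cycle} is a flat $1$-chain modulo $2$ with no boundary and finite mass, supported in $\overline\Omega$. Cycles are rectifiable \cite{Fle}. We write $|S|$ for the length of a cycle and $\F$ for the flat norm. A closed Lipschitz curve $\gamma$ has length $\ell(\gamma)$ and carries a chain $[\gamma]$. The energy on a set $D$ of dimension $1$, $2$ or $3$ is denoted by $E_\eps(Q,D)$. The nearest point projection onto $\U$ is $\Pi$.

\section{Existence and first properties of pinned states}\label{sec:exist}

In this section $P$ is fixed. We first recall the results of \cite{CO1,CO2}. They apply because $f\ge c\dist^2(\cdot,\U)$; see \cite[Section~2]{ABL}.

There is a polyhedral set $\mathcal X\subset\mathcal S_0$ of codimension two whose complement retracts onto $\U$. Fix a ball $B^*\subset\mathcal S_0$ centred at $0$, of radius less than $\dist(\mathcal X,\U)$. To each $Q\in\A$ and almost every $y\in B^*$ is associated a cycle $\mathbf S_y(Q)$. For smooth $Q$ it is carried by $\{Q-y\in\mathcal X\}$. Its intersection number with a disc is the class, in $\pi_1(\U)=\Z_2$, of the retraction of $Q-y$ along the boundary of the disc. This description is local, and remains valid when $Q$ is extended by $g$. For a cycle $S$ we set
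\[
d(Q,S)=\frac1{|B^*|}\int_{B^*}\F(\mathbf S_y(Q)-S)\,dy .
\]
This is a continuous function of $Q\in\A$. Since $\overline\Omega$ is simply connected, all cycles are homologous, and \cite[Theorem~C]{CO2} takes the following form.

\begin{thm}[Canevari--Orlandi]\label{thm:CO}
(i) If $\eps_j\to0$ and $Q_j\in\A$ satisfy $E_{\eps_j}(Q_j)=O(|\log\eps_j|)$, then along a subsequence $d(Q_j,S)\to0$ for some cycle $S$, and
\[
\kappa\,\mathcal H^1(S\cap D)\le\liminf_j\frac{E_{\eps_j}(Q_j,D\cap\Omega)}{|\log\eps_j|}\qquad\text{for every open }D\subset\R^3 .
\]
(ii) For every cycle $S$ there are $Q_\eps\in\A$ with $d(Q_\eps,S)\to0$ and $E_\eps(Q_\eps)\le(\kappa|S|+o(1))\Le$.
\end{thm}

By density, the maps in (ii) can be taken smooth. The next lemma lets us replace cycles by curves.

\begin{lem}\label{lem:curves}
Every cycle $S$ is a sum $\sum_i[\gamma_i]$, where the nonconstant $\gamma_i$ are closed Lipschitz curves in its support and $\sum_i\ell(\gamma_i)=|S|$. Suppose that $S_k\to S$ in flat norm and $|S_k|\le|S|$. Then, along a subsequence, the curves of such decompositions of $S_k$, suitably ordered and parametrized at constant speed, converge uniformly to those of such a decomposition of $S$.
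\end{lem}

\begin{proof}
Consider sums $\sum_i[\gamma_{k,i}]\to S$, with curves in a bounded set and total length at most $|S|+o(1)$. Order the curves by decreasing length and parametrize them at constant speed on $\R/\Z$. Along a subsequence, $\gamma_{k,i}\to\gamma_i$ uniformly for each $i$. A closed curve of length $\ell$ bounds a cone of area at most $\ell^2$. So for large $k$ the terms with $i>I$ have total flat norm at most $(|S|+1)^2/I$. It follows that $S=\sum_i[\gamma_i]$ and $\sum_i\ell(\gamma_i)\le|S|$. Equality must hold, so there is no cancellation and the nonconstant curves lie in the support of $S$.

This proves the second statement. The first follows by applying the argument to polygonal cycles that converge to $S$ together with their lengths, which exist by \cite[Theorem~5.6]{Fle}.
\end{proof}

Two maps that differ only in a small region are separated by a small barrier.

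\begin{lem}\label{lem:cone}
Let $D\subset\R^3$ be a ball of radius $\lambda$, or a box with sides between $\lambda/2$ and $3\lambda$. Let $Y,Y'\in H^1(D;\mathcal S_0)$ have the same trace, belonging to $H^1(\partial D)$. The $0$-homogeneous extension of this trace has energy at most $C\lambda E_\eps(Y,\partial D)$. Moreover $Y$ and $Y'$ are joined by a continuous path with fixed trace and energy at most
\[
\max\{E_\eps(Y,D),E_\eps(Y',D)\}+C\lambda E_\eps(Y,\partial D).
\]
The constant $C$ is universal.
\end{lem}

\begin{proof}
Put the centre of $D$ at the origin. The bound for the homogeneous extension $Y_0$ follows by integrating along rays. For $0<t\le1$ let $Y_t(x)=Y(x/t)$ in $tD$ and $Y_t=Y_0$ in $D\setminus tD$. The energy in $tD$ is at most $tE_\eps(Y,D)$, and $t\mapsto Y_t$ is continuous from $[0,1]$ to $H^1(D)$. This joins $Y$ to $Y_0$. The same construction joins $Y'$ to $Y_0$.
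\end{proof}

A \emph{taut loop} is an embedded closed $C^1$ curve in $\overline\Omega$ that consists of finitely many straight segments and great circle arcs on the particles. Parametrize it by arclength as $\gamma\colon\R/\ell\Z\to\overline\Omega$. Let $J$ be the set of parameters of the arcs. On $J$ let $\nu=\gamma-p$ be the normal to the particle, so that $\gamma''=-\nu\mathbf 1_J$. The loop is \emph{stable} if
\begin{equation}\label{eq:stable}
\int|\eta'|^2-\int_J|\eta|^2>0
\end{equation}
for every nonzero $\eta\in H^1(\R/\ell\Z;\R^3)$ such that $\eta\cdot\gamma'=0$ everywhere and $\eta\cdot\nu=0$ on $J$. A \emph{stable taut link} is a finite disjoint union of stable taut loops.

\begin{prop}\label{prop:strict}
Let $\Gamma$ be a stable taut link. There is $\delta>0$ such that $|S|>|\Gamma|$ for every cycle $S$ with $0<\F(S-\Gamma)\le\delta$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\gamma$ be a stable taut loop of length $\ell$. Let $\gamma_k\colon\R/\ell\Z\to\overline\Omega$ have constant speed and length at most $\ell$, and converge uniformly to $\gamma$. We claim that for large $k$ the curve $\gamma_k$ equals $\gamma$ up to a shift of the parameter.

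By the intermediate value theorem, after shifts tending to zero we may assume that $\xi_k=\gamma_k-\gamma$ satisfies $\xi_k(0)\cdot\gamma'(0)=0$. On $J$ we have
\[
h_k:=|\gamma_k-p|^2-1=2\nu\cdot\xi_k+|\xi_k|^2\ge0 .
\]
An integration by parts gives
\begin{equation}\label{eq:exact}
0\ge\int\big(|\gamma_k'|^2-|\gamma'|^2\big)=\int|\xi_k'|^2-\int_J|\xi_k|^2+\int_Jh_k .
\end{equation}
Suppose that $\xi_k\ne0$ for infinitely many $k$. By \eqref{eq:exact}, the fields $\xi_k/\|\xi_k\|_\infty$ are bounded in $H^1$, and $\int_J|\nu\cdot\xi_k|\le\ell\|\xi_k\|_\infty^2$. A subsequence therefore converges uniformly to a field $\zeta\neq0$ with
\[
\zeta(0)\cdot\gamma'(0)=0,\qquad\zeta\cdot\nu=0\text{ on }J,\qquad\int|\zeta'|^2\le\int_J|\zeta|^2 .
\]
Write $\zeta=\alpha\gamma'+\eta$ with $\eta\cdot\gamma'=0$. Then $\eta'\cdot\gamma'=-\eta\cdot\gamma''=0$. On $J$ we also have $\eta'\cdot\nu=-\eta\cdot\gamma'=0$. Hence
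\[
|\zeta'|^2-\mathbf 1_J|\zeta|^2=\alpha'^2+|\eta'|^2-\mathbf 1_J|\eta|^2 .
\]
Stability forces $\eta=0$ and $\alpha\equiv\alpha(0)=0$, a contradiction.

\textbf{Step 2.} Let $S_k\to\Gamma$ with $|S_k|\le|\Gamma|$, and apply Lemma~\ref{lem:curves}. The nonconstant limit curves lie in $\Gamma$ and cover almost every point of it exactly once. They are therefore parametrizations of its components. By Step~1, for large $k$ the decomposition of $S_k$ contains every component of $\Gamma$. Since $|S_k|\le|\Gamma|$, it contains nothing else, and $S_k=\Gamma$.
\end{proof}

\begin{prop}\label{prop:pinned}
Every stable taut link $\Gamma$ is pinned. Every sequence $\eps\to0$ has a subsequence along which the maps $Q_\eps$ converge in $H^1_{loc}(\Omega\setminus\Gamma)$ to a $\U$-valued harmonic map $Q_0$. Outside a locally finite set $Z\subset\Omega\setminus\Gamma$, the map $Q_0$ is smooth and the convergence is locally uniform. Finally, $Q_0$ is orientable along a loop in $\Omega\setminus(\Gamma\cup Z)$ if and only if the loop has even linking number with $\Gamma$.
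\end{prop}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:strict}. There is $c>0$ such that, for small $\eps$,
\begin{equation}\label{eq:wall}
d(Q,\Gamma)=\delta\quad\Longrightarrow\quad E_\eps(Q)\ge(\kappa|\Gamma|+2c)\Le .
\end{equation}
Otherwise Theorem~\ref{thm:CO}(i) would give a cycle $S$ with $\F(S-\Gamma)=\delta$ and $|S|\le|\Gamma|$.

Let $\mathcal V_\eps$ be the path component of $\{E_\eps<(\kappa|\Gamma|+2c)\Le\}$ that contains the map given by Theorem~\ref{thm:CO}(ii) for $\Gamma$. By \eqref{eq:wall}, $d(\cdot,\Gamma)<\delta$ on $\mathcal V_\eps$. A minimizing sequence $Y_k$ in $\mathcal V_\eps$ has a subsequence that converges to some $Q_\eps$, weakly in $H^1$ and strongly in $L^4$. The Dirichlet integral is convex, so the energy on the segment from $Y_k$ to $Q_\eps$ is at most $\inf_{\mathcal V_\eps}E_\eps+o(1)$ as $k\to\infty$. Hence $Q_\eps$ belongs to $\mathcal V_\eps$ and minimizes $E_\eps$ there.

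We have $E_\eps(Q_\eps)\le(\kappa|\Gamma|+o(1))\Le$. A path to a map of smaller energy must leave $\mathcal V_\eps$, so it climbs by at least $c\Le$. Any limit cycle $S$ of the $Q_\eps$ satisfies $\F(S-\Gamma)\le\delta$ and $|S|\le|\Gamma|$, so $S=\Gamma$. Any limit of $e_\eps(Q_\eps)\,dx/\Le$ then dominates $\kappa\mathcal H^1\llcorner\Gamma$ and has no larger mass, so the two measures coincide. Thus $\Gamma$ is pinned.

Let $x\in\Omega$ and $B_{2r}(x)\Subset\Omega$. For small $\eps$ there is $\lambda\in(r,2r)$ with
\[
\lambda E_\eps(Q_\eps,\partial B_\lambda(x))\le2E_\eps(Q_\eps,B_{2r}(x))\le C_\Gamma\,r\Le .
\]
Fix $r$ small, independently of $\eps$. By Lemma~\ref{lem:cone}, a map of smaller energy that agrees with $Q_\eps$ outside $B_r(x)$ would belong to $\mathcal V_\eps$. So $Q_\eps$ minimizes the energy in $B_r(x)$ for its own boundary values. It is also bounded uniformly in $\eps$, by the maximum principle.

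For uniformly bounded minimizers of energy $O(\Le)$, the stated convergence and regularity hold away from the support of the limit measure, by \cite[Theorem~1]{Can}. By \cite[Proposition~2]{Can}, $Q_0$ is not orientable along a small circle around a segment of this support. We apply these results in a countable cover of $\Omega$ by such balls. Finally, any loop in $\Omega\setminus(\Gamma\cup Z)$ bounds a singular disc in $\Omega$ that avoids $Z$ and crosses the segments of $\Gamma$ transversally. Each crossing reverses the director once.
\end{proof}

\section{Few particles: relaxation of line defects}\label{sec:few}

We first show that a suspension with no locally shortest closed curve is free. We then estimate the probability that such a curve exists.

We use the projection lemma of \cite{HKL}: if $u\in H^1(D;\R^3)$ has a trace of unit length on a bounded Lipschitz domain $D$, then some $n\in H^1(D;\mathbb S^2)$ has the same trace and satisfies $\|\nabla n\|_2\le C\|\nabla u\|_2$. In particular $\A$ contains a $\U$-valued map, so $\min_\A E_\eps$ is bounded as $\eps\to0$.

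\begin{lem}\label{lem:face}
Fix a rectangle $F$. Let $Y_\eps\in H^1(\partial F;\mathcal S_0)$ have energy $m_\eps=O(\Le)$. Then $\dist(Y_\eps,\U)\to0$ uniformly. If the loop $\Pi(Y_\eps)$ is contractible, $Y_\eps$ has an extension to $F$ of energy $O((1+m_\eps)^{1/2})$. Otherwise it has an extension of energy at most $(2\kappa+o(1))\Le$.
\end{lem}

\begin{proof}
If $Y_\eps$ reached a fixed distance from $\U$, its energy would be at least $c/\eps$, by the inequality $e_\eps\ge\sqrt{2f}\,|Y_\eps'|/\eps$. So we may write $Y_\eps=\Pi(Y_\eps)+W$, where $W$ is uniformly small and
\[
\int_{\partial F}|W'|^2+\eps^{-2}|W|^2\le Cm_\eps .
\]
Extend $W$ along rays from the centre of $F$, cutting it off linearly in a layer of width $\eps$. The extension satisfies $\int_F|\nabla W|^2+\eps^{-2}|W|^2\le C\eps m_\eps$. Also $f(A+W)\le C|W|^2$ for $A\in\U$. It is therefore enough to extend $\Pi(Y_\eps)$ by a map that is $\U$-valued in this layer, and to add $W$. This at most doubles the energy, up to $o(1)$.

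In the contractible case $\Pi(Y_\eps)$ has a director $n\in H^1(\partial F;\mathbb S^2)$, and
\[
\|n\|_{H^{1/2}}^2\le C\|n\|_{L^2}\|n\|_{H^1}\le C(1+m_\eps)^{1/2}.
\]
We apply the projection lemma to its harmonic extension.

In the other case, fix a disc inside $F$ with polar coordinates $(r,\phi)$. On it we use $\min(r/\eps,1)\,s_*(n\otimes n-I/3)$ with $n=(\cos\frac\phi2,\sin\frac\phi2,0)$. This map has energy $\kappa\Le+O(1)$. Cut the remaining annulus along a segment, and put the same geodesic of $\U$ on both sides of the cut. The cut annulus is bi-Lipschitz equivalent to a rectangle, and its boundary loop is contractible. The first case applies to it.
\end{proof}

The next proposition says that any configuration can be deformed, almost without raising the energy, into an optimal configuration with the same limiting defect.

\begin{prop}\label{prop:descent}
Let $\Gamma$ be a cycle and $\eps_j\to0$. Let $Q_j,Q_j'\in\A$ be smooth maps with $d(Q_j,\Gamma)+d(Q'_j,\Gamma)\to0$ and
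\[
E_{\eps_j}(Q_j)\le M|\log\eps_j|,\qquad E_{\eps_j}(Q_j')\le(\kappa|\Gamma|+o(1))|\log\eps_j| .
\]
For every $\eta>0$ there are a constant $C$ and a subsequence with the following property. The map $Q_j$ is joined, by a continuous path in $\A$ of energy at most $E_{\eps_j}(Q_j)+\eta|\log\eps_j|$, to a map of energy at most
\[
E_{\eps_j}(Q_j')+C\big(1+E_{\eps_j}(Q_j')\big)^{1/2}.
\]
\end{prop}

\begin{proof}
\textbf{Preliminaries.} We may assume $M\ge1>\eta$. We drop the index $j$ and extend both maps by $g$, which adds a bounded amount of energy. Along a subsequence, their energy densities divided by $\Le$ converge to measures $\mu$ and $\mu'$. By Theorem~\ref{thm:CO}(i) and the bound on $E_\eps(Q')$,
\begin{equation}\label{eq:mu}
\mu\ge\kappa\,\mathcal H^1\llcorner\Gamma=\mu' .
\end{equation}
We will fix $\tau>0$, an integer $n$, $\omega>0$ and $\lambda>0$, in this order. The symbols $O$ and $o$ refer to $j\to\infty$ with these parameters fixed. Constants denoted by $C_1$ depend only on $f$.

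\medskip\noindent\textbf{Step 1.} Choice of a grid.

If $\lambda$ is small, then for $\alpha=1,2,3$ and $|i|\le3R/\lambda$ there is a closed interval $I_{\alpha,i}\subset[i\lambda,(i+\frac12)\lambda]$ of length $\lambda/5$ with
\[
\mu(\{x_\alpha\in I_{\alpha,i}\})\le\omega .
\]
Indeed, it suffices to avoid the finitely many planes $\{x_\alpha=t\}$ of mass greater than $\omega/2$. Choose $t_{\alpha,i}\in I_{\alpha,i}$ uniformly and independently. The planes $\{x_\alpha=t_{\alpha,i}\}$ divide a box containing $B_{2R+1}$ into closed cells, with sides between $\lambda/2$ and $3\lambda/2$. For a subset $F$ of one of these planes, put
\[
w(F)=\frac{E_\eps(Q,F)+E_\eps(Q',F)}{\Le}+\#(\Gamma\cap F).
\]
We want the grid to have three properties:
\begin{enumerate}
\item[(a)] $\lambda w(F)\le C_1\omega$ for every face $F$, and $\lambda\sum_Fw(F)\le C_1M$;
\item[(b)] the energies of $Q$ and $Q'$ on the edges are $O(\Le)$;
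\item[(c)] for every face $F$, the loops $\Pi(Q)$ and $\Pi(Q')$ on $\partial F$ both have class $\#(\Gamma\cap F)$ modulo $2$.
\end{enumerate}

By Fubini's theorem, the coarea inequality and \eqref{eq:mu}, the mean of $\lambda w(\{x_\alpha=t_{\alpha,i}\})$ is at most $C_1\mu(\{x_\alpha\in I_{\alpha,i}\})+o(1)$. Each of these independent variables is at most twice its mean with probability at least $1/2$. So for large $j$, (a) holds with a probability bounded below independently of $j$. By Markov's inequality, (b) fails with probability as small as we wish, if its implied constant is large.

For (c), choose a generic $y=y_j$ such that $\mathbf S_y(Q)$ and $\mathbf S_y(Q')$ converge to $\Gamma$ in flat norm. By the isoperimetric inequality, $\mathbf S_y(Q)-\Gamma=\partial\Sigma$ for a rectifiable $2$-chain $\Sigma$ of area $o(1)$. The edges of the grid miss $\Sigma$ with probability $1-o(1)$. For almost every such grid, slicing shows that $\mathbf S_y(Q)$ and $\Gamma$ meet each face with the same parity. The same holds for $Q'$. Given (b), both maps are uniformly close to $\U$ on the edges, and (c) follows from the description of $\mathbf S_y$.

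By Fatou's lemma, the grids that satisfy (a)--(c) for infinitely many $j$ form a set of positive probability. We fix one whose planes are $\mu$-null and avoid $P$, and pass to the corresponding subsequence. By \eqref{eq:mu},
\begin{equation}\label{eq:pure}
\sum_{\text{cells }T}\max\{E_\eps(Q,T),E_\eps(Q',T)\}\le E_\eps(Q)+o(\Le).
\end{equation}

\medskip\noindent\textbf{Step 2.} A map for each labelling of the vertices by $0$ and $1$.

Call an edge, face or cell \emph{pure} if all its vertices have the same label, and \emph{mixed} otherwise. On pure ones we use $Q$ for the label $0$ and $Q'$ for the label $1$. On each mixed one we now define a map that depends only on the labels of its own vertices.

At each vertex $v$ choose directors $u(v)$ of $\Pi(Q)$ and $u'(v)$ of $\Pi(Q')$. Along an edge $v\bar v$, the continuous director of $\Pi(Q)$ that starts at $u(v)$ ends at $\chi(v\bar v)u(\bar v)$, with $\chi=\pm1$. Define $\chi'$ in the same way. By (c), the product of $\chi\chi'$ around each face is $1$. The $2$-skeleton of the box is simply connected, so we can change the signs of the $u'(v)$ to get $\chi'=\chi$.

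Suppose that $v$ has label $0$ and $\bar v$ has label $1$. On the edge $v\bar v$ take a shortest path in $\mathbb S^2$ from $u(v)$ to $\chi(v\bar v)u'(\bar v)$, and its image in $\U$. Correct the end values to $Q(v)$ and $Q'(\bar v)$ by adding linear functions on end intervals of length $\eps$. By (b), the squared distance of these values from $\U$ is $O(\eps\Le)$. So the edge has energy $O(\Le)$.

For every labelling, the class of the loop around a face $F$ is given by the product of the signs $\chi$. It is therefore $\#(\Gamma\cap F)$ modulo $2$. We fill the mixed faces by Lemma~\ref{lem:face}. Every face, pure or mixed, then has energy at most $(C_1w(F)+o(1))\Le$. We fill each mixed cell $T$ by homogeneous extension. By Lemma~\ref{lem:cone}, its energy is at most
\begin{equation}\label{eq:mixed}
\Big(C_1\lambda\sum_{F\subset\partial T}w(F)+o(1)\Big)\Le .
\end{equation}
Suppose that $T$ is disjoint from $\overline\Omega$ and lies within distance $1/2$ of it. Then $Q=Q'=g$ is smooth and $\U$-valued on $T$. Its edges have energy $O(1)$ and its faces have contractible boundary loops. In this case the energy of $T$ is $O(1)$.

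\medskip\noindent\textbf{Step 3.} Switching the labels.

Group the vertices into cubical blocks of $n^3$ vertices, using the same offset in the three directions. Call a cell a \emph{wall cell} if its vertices do not all belong to one block. A given cell is a wall cell for at most $3$ of the $n$ offsets. By (a), for some offset the sum of \eqref{eq:mixed} over all wall cells is at most $(C_1M/n+o(1))\Le$.

Let $V$ be the set of vertices within distance $3\lambda$ of $\overline\Omega$. Every cell that meets $\overline\Omega$ has all its vertices in $V$. Start with all labels equal to $0$. Switch the vertices of $V$ to $1$ one at a time, finishing each block before starting the next. At any stage, a mixed cell is a wall cell, or one of at most $n^3$ cells of the current block, or has a vertex outside $V$. Cells of the last kind have energy $O(1)$.

One switch changes the map only in the box formed by the eight cells around the vertex, and preserves the trace on that box. By Lemma~\ref{lem:cone} and (a), it can be done continuously at an extra cost of $(C_1\omega+o(1))\Le$. Together with \eqref{eq:pure}, this gives a continuous path starting at $Q$, of total energy at most
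\begin{equation}\label{eq:path}
E_\eps(Q)+\big(C_1M/n+C_1n^3\omega+o(1)\big)\Le .
\end{equation}
We choose $n$ and then $\omega$ so that the bracket is less than $\eta/4$ for large $j$. All maps on the path equal $g$ at distance more than $6\lambda$ from $\Omega$. The final map $Y$ equals $Q'$ in $\Omega$ and has energy $O(1)$ outside $\Omega$.

\medskip\noindent\textbf{Step 4.} Restoring the boundary condition.

Let $\Omega_t$ be the $t$-neighbourhood of $\Omega$. For small $t\ge0$ choose diffeomorphisms $\Phi_t\colon\overline\Omega\to\overline{\Omega_t}$, smooth in $t$, that move points along the normals near $\partial\Omega$ and satisfy $\Phi_0=\mathrm{id}$. The map $g$ is constant along these normals. So if $\tilde Y=g$ on $\partial\Omega_t$, then $\tilde Y\circ\Phi_t\in\A$ and
\[
E_\eps(\tilde Y\circ\Phi_t)\le(1+C_\Omega t)E_\eps(\tilde Y,\Omega_t).
\]
We choose $\tau\le1/2$ small, with $C_\Omega\tau(M+1)\le\eta/4$, and we take $\lambda<\tau/6$.

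The required path has three parts. The first is $Q\circ\Phi_t$ for $0\le t\le\tau$. The second is the path of Step~3 composed with $\Phi_\tau$. For the third, let $Y^t$ equal $Q'$ in $\Omega$, and define it in $\Omega_t\setminus\Omega$ by compressing $Y|_{\Omega_\tau\setminus\Omega}$ linearly along the normals. Then
\[
E_\eps(Y^t\circ\Phi_t)\le(1+C_\Omega t)\big(E_\eps(Q')+O(1)/t\big).
\]
Let $t$ decrease from $\tau$ to $\tau(1+E_\eps(Q'))^{-1/2}$. Throughout, $1/t=o(\Le)$, and $E_\eps(Q')\le E_\eps(Q)+o(\Le)$ by \eqref{eq:mu}. With \eqref{eq:path}, all three parts obey the required bound for large $j$. The final value of $t$ gives the stated final energy.
\end{proof}

Call a nonconstant closed Lipschitz curve in $\overline\Omega$ \emph{locally shortest} if no uniformly close closed curve in $\overline\Omega$ is shorter.

\begin{cor}\label{cor:free}
If $\overline\Omega$ contains no locally shortest closed curve, the suspension is free.
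\end{cor}

\begin{proof}
Suppose the definition fails for some $M,\eta$. Then there are $\eps_j\to0$ and $Q_j^0\in\A$, of energy at most $M|\log\eps_j|$, with the following property. On the path component $\mathcal V_j$ of
\[
\{E_{\eps_j}<E_{\eps_j}(Q_j^0)+\eta|\log\eps_j|\}
\]
that contains $Q^0_j$, the infimum $m_j$ of the energy tends to infinity. The set $\mathcal V_j$ is open, so it contains a smooth $Q_j$ with $E_{\eps_j}(Q_j)\le m_j+1$. Along a subsequence, $d(Q_j,\Gamma)\to0$ for some cycle $\Gamma$. The paths of Proposition~\ref{prop:descent}, applied with $\eta/2$, stay in $\mathcal V_j$ for large $j$.

If $\Gamma=0$, take smooth maps $Q_j'$ of bounded energy. They satisfy $d(Q'_j,0)\to0$ by Theorem~\ref{thm:CO}(i). The proposition then bounds $m_j$ along a subsequence, a contradiction.

If $\Gamma\ne0$, take a nonconstant curve in its decomposition from Lemma~\ref{lem:curves}. Replacing it by shorter curves that converge to it uniformly, we get cycles $\Gamma_k\to\Gamma$ with $|\Gamma_k|<|\Gamma|$. By Theorem~\ref{thm:CO}, for each $k$ we can choose a large $j=j(k)$ and a smooth $Q'_j$ such that $d(Q'_j,\Gamma_k)\le1/k$ and
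\[
E_{\eps_j}(Q_j')\le\min\big\{\kappa|\Gamma||\log\eps_j|,\ E_{\eps_j}(Q_j)-k|\log\eps_j|^{1/2}\big\}.
\]
For infinitely many $k$, the proposition gives a map in $\mathcal V_j$ of energy at most $m_j+1-(k-C)|\log\eps_j|^{1/2}$. This contradicts the definition of $m_j$.
\end{proof}

A locally shortest curve can turn appreciably only where two particles are close together.

\begin{lem}\label{lem:angle}
Suppose that $\overline\Omega$ contains a locally shortest closed curve. Then there is a periodic sequence $(p_i)_{i\in\Z}$ in $P$, with $D_i:=|p_i-p_{i-1}|>2$, such that the angle $\alpha_i$ between $p_i-p_{i-1}$ and $p_{i+1}-p_i$ satisfies
\begin{equation}\label{eq:angle}
\alpha_i\le10\Big(\frac1{D_i}+\frac1{D_{i+1}}\Big).
\end{equation}
\end{lem}

\begin{proof}
Short subarcs of the curve are shortest paths in $\overline\Omega$, and each sees at most one boundary sphere. A shortest path outside a ball consists of a segment, a great circle arc and a segment, joined tangentially; some of these pieces may be absent. So the curve is $C^1$, consists of finitely many such pieces, and does not touch the strictly convex outer wall. It does not lie on a single particle, because a great circle can be shortened.

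Let $p_i$ be the centres of the particles that it touches in succession, counting contacts at a single point. Consecutive centres differ, since a tangent line does not return to its sphere. Let $\vartheta_i\ge0$ be the length of the $i$th contact, and $d_i>0$ the length of the segment that precedes it. We claim that
\begin{equation}\label{eq:theta}
\vartheta_i\le1/d_i+1/d_{i+1}.
\end{equation}

Assume $\vartheta_i>0$, and let $b$ be a unit normal to the plane of the arc. Move each point $p_i+\nu$ of the arc to $p_i+\nu\cos t+b\sin t$. Join the new ends by segments to the unchanged far ends of the two adjacent segments. The displacements of the ends are orthogonal to the old segments, so the length changes by
\[
\frac{t^2}2\Big(\frac1{d_i}+\frac1{d_{i+1}}-\vartheta_i\Big)+O(t^4).
\]
For small $t$, a new segment can enter only the two balls at its ends, and it does so along chords of length $O(t)$. Replacing these chords by great circle arcs costs $O(t^3)$. Local minimality now gives \eqref{eq:theta}.

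The vector $p_i-p_{i-1}$ is the sum of the $i$th segment and an orthogonal vector of length at most $2$. So it makes an angle of at most $\arcsin(2/D_i)\le\pi/D_i$ with that segment, and $d_i^2\ge D_i^2-4$. If $D_i,D_{i+1}\ge3$, then $d_i\ge D_i/2$ and $d_{i+1}\ge D_{i+1}/2$. Hence $\alpha_i\le(2+\pi)(1/D_i+1/D_{i+1})$. Otherwise \eqref{eq:angle} holds because $\pi<10/3$.
\end{proof}

We need one property of the hard-sphere gas. Let $D\subset B_R$ be open. Given $P\setminus D$, the set $P\cap D$ is a Poisson process of intensity $\rho$, conditioned to respect the hard-core constraint. The constraint is preserved when points are removed. Mecke's formula therefore gives, for $\varphi\ge0$,
\begin{equation}\label{eq:mecke}
\mathbb E\Big[\sum_{\substack{p_1,\dots,p_k\in P\cap D\\ \text{distinct}}}\varphi(p_1,\dots,p_k)\ \Big|\ P\setminus D\Big]\le\rho^k\int_{D^k}\varphi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
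A \emph{$k$-string} is a sequence $p_0,\dots,p_k$ of distinct centres that satisfies \eqref{eq:angle} for $1\le i<k$.

\medskip\noindent\textbf{Step 1.} If the suspension is not free, then for some $k\ge1$ there is a $k$-string with
\begin{equation}\label{eq:ends}
D_1\le28k^2,\qquad D_k\le28k^2 .
\end{equation}

Corollary~\ref{cor:free} and Lemma~\ref{lem:angle} provide a periodic sequence. After a shift of the index, there is $q\ge2$ such that $p_q=p_0$ and $p_0,\dots,p_{q-1}$ are distinct. The $q$ vectors $p_i-p_{i-1}$ sum to zero, so their directions do not lie in an open hemisphere. A spherical path of length less than $\pi$ lies in the open hemisphere centred at its midpoint. Hence $\alpha_1+\dots+\alpha_{q-1}\ge\pi$, and \eqref{eq:angle} gives
\[
\sum_{i=1}^q\frac1{D_i}\ge\frac\pi{20}>\frac17 .
\]
One of the strings $p_0,\dots,p_{q-1}$ and $p_1,\dots,p_q$ therefore has $\sum1/D_i>1/14$.

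Among its substrings of consecutive points, choose one that maximizes
\[
\sum_{i=1}^k\frac1{D_i}-\frac1{28}\sum_{i=1}^k\frac1{i^2},
\]
where each substring is indexed from $0$ to its own $k$. The maximum is positive, so $k\ge1$. Removing either end does not increase this quantity, which is \eqref{eq:ends}.

\medskip\noindent\textbf{Step 2.} Counting strings.

Let $N_k$ be the number of $k$-strings that satisfy \eqref{eq:ends}. We use \eqref{eq:mecke} and write the increments $p_i-p_{i-1}$ in polar coordinates. A spherical cap of angle $\alpha$ has area at most $\pi\alpha^2$. With $\psi(D)=D\,\mathbf 1_{\{D\le28k^2\}}$, we obtain
\[
\mathbb EN_k\le CX\int_{[2,2R]^k}\psi(D_1)\psi(D_k)\prod_{i=1}^{k-1}100\pi\rho\Big(\frac1{D_i}+\frac1{D_{i+1}}\Big)^2D_iD_{i+1}\ dD .
\]
Each factor in the product is at most $\mathcal K(D_i,D_{i+1})$, where
\[
\mathcal K(D,D')=200\pi\rho\Big(\frac D{D'}+\frac{D'}D\Big).
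\]
The integral operator with this kernel on $L^2(2,2R)$ has norm at most
\[
400\pi\rho\,\|D\|_{L^2}\,\|1/D\|_{L^2}\le C_0\,\rho R^{3/2}=C_0\sqrt X,
\]
with $C_0$ universal. Since $\|\psi\|_{L^2}^2\le Ck^6$, it follows that
\[
\mathbb EN_k\le CXk^6\big(C_0\sqrt X\big)^{k-1}.
\]
If $C_0\sqrt X\le1/2$, the sum over $k$ is at most $CX$, and Step~1 concludes the proof. For larger $X$ the theorem holds trivially once $C$ is enlarged.
\end{proof}

\section{Many particles: knotted disclinations}\label{sec:many}

By Proposition~\ref{prop:pinned}, it is enough to find stable taut links. We start with the pair of spheres that holds a corner. Set
\[
e_*^-=\frac{(1,0,4)}{\sqrt{17}},\qquad e_*^+=\frac{(0,-1,4)}{\sqrt{17}},\qquad w_*=(1,-1,2).
\]
Note that $e_*^-\cdot e_*^+=16/17$ and $|w_*|=\sqrt6$.

\begin{lem}\label{lem:pin}
There is a universal $\delta\in(0,1/4)$ with the following property. Let $e^-,e^+$ be unit vectors and $p,p'$ points with
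\[
|e^\pm-e_*^\pm|\le\delta,\qquad|p'-p-w_*|\le\delta .
\]
Then there is a $C^1$ curve, depending continuously on $e^\pm$, that consists of a great circle arc on $\partial B_1(p)$, a segment, and a great circle arc on $\partial B_1(p')$, and that satisfies:
\begin{enumerate}
\item[(i)] its initial and final tangents are $e^-$ and $e^+$;
\item[(ii)] the curve, prolonged by its two tangent half-lines, avoids both open balls;
\item[(iii)] inequality \eqref{eq:stable}, with the integrals taken along the curve, holds for every nonzero $H^1$ normal field that is tangent to the spheres on the arcs. No condition is imposed at the ends.
\end{enumerate}
\end{lem}

\begin{proof}
For $v$ near $v_*=(0,0,2)$ put $T=v/|v|$. Define angles $\vartheta_1,\vartheta_2\in(0,\pi/2)$ and unit vectors $\nu_1,\nu_2$ orthogonal to $T$ by
\[
e^-=T\cos\vartheta_1+\nu_1\sin\vartheta_1,\qquad e^+=T\cos\vartheta_2-\nu_2\sin\vartheta_2 .
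\]
Consider the arcs
\[
p+\nu_1\cos t+T\sin t\quad(-\vartheta_1\le t\le0),\qquad p'+\nu_2\cos t+T\sin t\quad(0\le t\le\vartheta_2).
\]
The segment from $p+\nu_1$ to $p+\nu_1+v$ joins them into a $C^1$ curve satisfying (i), provided that
\begin{equation}\label{eq:close}
v+\nu_1-\nu_2=p'-p .
\end{equation}
At $(e_*^-,e_*^+,v_*)$ we have $\nu_1=(1,0,0)$, $\nu_2=(0,1,0)$ and $\tan\vartheta_1=\tan\vartheta_2=1/4$. The left side of \eqref{eq:close} is then $w_*$. At this point, a variation $\dot v=(2\alpha,2\beta,\zeta)$ with $e^\pm$ fixed gives
\[
\dot T=(\alpha,\beta,0),\qquad\dot\nu_1=(0,-4\beta,-\alpha),\qquad\dot\nu_2=(4\alpha,0,-\beta).
\]
The left side of \eqref{eq:close} therefore varies by $(-2\alpha,-2\beta,\zeta-\alpha+\beta)$. This is an invertible function of $\dot v$. For small $\delta$, the implicit function theorem solves \eqref{eq:close} with $v$ close to $v_*$.

The first arc and the incoming half-line lie in $\{(x-p)\cdot T\le0\}$, while $(p'-p)\cdot T=|v|>1$. So they avoid $B_1(p')$. In the same way, the second arc and the outgoing half-line avoid $B_1(p)$. The rest of (ii) follows from tangency.

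For (iii), the field on the $i$th arc has the form $\eta=\varphi\,T\times\nu_i$ with $\varphi$ scalar. Let $\eta_i$ be its value where this arc meets the segment. Measure arclength $t$ from the other end of the arc. Then
\[
\int_0^{\vartheta_i}(\varphi'^2-\varphi^2)\,dt=\int_0^{\vartheta_i}(\varphi'+\varphi\tan t)^2\,dt-|\eta_i|^2\tan\vartheta_i .
\]
On the segment,
\[
\int|\eta'|^2\ge\frac{|\eta_1-\eta_2|^2}{|v|}\ge\frac{1-|\nu_1\cdot\nu_2|}{|v|}\big(|\eta_1|^2+|\eta_2|^2\big).
\]
For small $\delta$ the last coefficient is close to $1/2$, while $\tan\vartheta_i$ is close to $1/4$. So the total is nonnegative. If it vanishes, then $\eta_1=\eta_2=0$, $\varphi'=-\varphi\tan t$ on both arcs, and $\eta'=0$ on the segment. This forces $\eta=0$.
\end{proof}

We now string such pairs together along a zigzag that follows the given link.

\begin{prop}\label{prop:perc}
There is a universal $\rho_0>0$ with the following property. Given a smooth link $K\subset B_1$ and $\sigma>0$, there are $c,C>0$ such that the following holds for $\rho\le\rho_0$ and every ball $B_r(x_0)\subset B_R$. Conditionally on $P\setminus B_r(x_0)$, with probability at least
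\[
1-C\exp(-c\,r\rho^{2/3}),
\]
the ball $B_r(x_0)$ contains a stable taut link that is isotopic to $K$ and lies within Hausdorff distance $\sigma r$ of $x_0+rK$.
\end{prop}

\begin{proof}
Take $x_0$ as the origin. All probabilities are conditional on $P\setminus B_r$. We may assume that $\sigma$ is small and that $r\rho^{2/3}$ is large, in terms of $K$. The components of $K$ then have disjoint tubular neighbourhoods of radius $\sigma$ in $B_1$, so it is enough to treat one component.

Let $z\colon\R/\ell\Z\to B_1$ parametrize it by arclength, and complete $z'$ to a smooth periodic orthonormal frame $(z',N_1,N_2)$. We will fix universal constants $\theta$ small, $\Lambda$ large and $\rho_0\le1$ small, in this order. Choose an even integer $n$ such that $s=r\ell/n$ satisfies
\[
\Lambda\rho^{-2/3}\le s\le2\Lambda\rho^{-2/3}.
\]
We may assume that $s/r$ is as small as we wish, in terms of $K$ and $\sigma$.

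\medskip\noindent\textbf{Step 1.} A ribbon of sites.

Put $h=1/\sqrt{33}$, $t_i=is/r$ and $m=\lfloor\sigma r/s\rfloor$. For $i\in\Z/n\Z$ and $0\le k\le m$, define
\[
x_{i,k}=rz(t_i)+(-1)^i\frac{hs}2N_1(t_i)+k\theta sN_2(t_i),\qquad D_{i,k}=B_{\theta s/3}(x_{i,k}),
\]
and
\[
e_i^\pm=\frac{z'(t_i)\mp(-1)^ihN_1(t_i)}{\sqrt{1+h^2}} .
\]
We have $e_i^-\cdot e_i^+=16/17$, so there is a rotation $G_i$ with $G_ie_*^\pm=e_i^\pm$. If $p\in D_{i,k}$, $q\in D_{i+1,k'}$ and $|k-k'|\le1$, then
\[
\frac{q-p}s=\sqrt{1+h^2}\,e_i^++O(\theta)+O_K(\sigma+s/r).
\]
Also $e_{i+1}^-=e_i^++O_K(s/r)$. We fix $\theta$ so small that $s/2\le|q-p|\le2s$ and
\begin{equation}\label{eq:dir}
\frac{q-p}{|q-p|}\ \text{ is within $\delta/2$ of both $e_i^+$ and $e_{i+1}^-$.}
\end{equation}

A \emph{pin} at the site $(i,k)$ is a pair $(p,p')$ of centres with $p\in D_{i,k}$ and $|p'-p-G_iw_*|\le\delta$. The site is \emph{good} if it has a pin and the following holds. For every pin $(p,p')$ at $(i,k)$ and every pin $(q,q')$ at a site $(i+1,k')$ with $|k-k'|\le1$, no centre other than $p,p',q,q'$ lies within distance $10$ of the segment $[p,q]$. Other sites are \emph{bad}. For large $s$, this depends only on the centres in $B_{3s}(x_{i,k})\subset B_r$.

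\medskip\noindent\textbf{Step 2.} Bad sites are rare.

The ball $D_{i,k}$ contains at least $c\theta^3s^3$ disjoint balls of radius $6$. Condition on the centres outside one of them. A pair $(p,p')$ with $p$ within distance $1$ of the centre of this ball and $|p'-p-G_iw_*|\le\delta$ respects the hard-core constraint, whatever the outside configuration. So this ball contains a pin with conditional probability at least
\[
e^{-\rho|B_6|}\rho^2|B_1||B_\delta|\ge c\rho^2 .
\]
By successive conditioning, the site has no pin with probability at most $\exp(-c\theta^3\Lambda^3)$.

By \eqref{eq:mecke}, the expected number of quintuples formed by two pins and an obstructing centre is at most $C(\rho^2s^3)^2\rho s$. Both bounds hold conditionally on $P\setminus B_{3s}(x_{i,k})$. Hence, under this conditioning, the site is bad with probability at most
\[
\exp(-c\theta^3\Lambda^3)+C\Lambda^7\rho^{1/3},
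\]
where $c$ and $C$ are universal. Each ball $B_{3s}(x_{i,k})$ meets at most $C/\theta$ of the others. So any $u$ sites include at least $c\theta u$ whose balls are disjoint. Choosing $\Lambda$ and then $\rho_0$, we obtain
\begin{equation}\label{eq:bad}
\mathbb P(\text{$u$ given distinct sites are all bad})\le18^{-u}.
\end{equation}

\medskip\noindent\textbf{Step 3.} A circuit of good sites.

We follow the argument of \cite{DDGHS}. Consider paths of distinct sites that start at height $k=0$ and use two kinds of steps. A step from $(i,k)$ to $(i,k+1)$ is allowed if $(i,k+1)$ is bad. A step from $(i,k)$ to $(i\pm1,k-1)$ is allowed whenever $k\ge1$.

A path that ends at height $m$ has $u\ge m$ upward steps and $u-m$ downward steps. There are at most $n9^u$ such sequences of sites. By \eqref{eq:bad}, height $m$ can be reached with probability at most
\[
n\sum_{u\ge m}2^{-u}\le C\exp(-c\,r\rho^{2/3}).
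\]
Suppose it cannot. Let $k(i)-1$ be the greatest height that can be reached in column $i$. Then $(i,k(i))$ is good. The downward steps show that $|k(i+1)-k(i)|\le1$ for all $i\in\Z/n\Z$. Choose a pin $(p_i,p_i')$ at each site $(i,k(i))$.

\medskip\noindent\textbf{Step 4.} Pulling the loop taut.

Let $u_i$ be the direction of $p_{i+1}-p_i$. Let $\mathcal E$ be the set of families $(e_i)_{i\in\Z/n\Z}$ of unit vectors with $|e_i-u_i|\le\delta/2$. It is homeomorphic to a closed ball. By \eqref{eq:dir}, Lemma~\ref{lem:pin}, rotated by $G_i$, applies to the $i$th pin with tangents $e_{i-1}$ and $e_i$. It gives a curve from a point $y_i^-$ to a point $y_i^+$. This curve lies within distance $4$ of $p_i$ and depends continuously on $(e_i)$.

The direction of $y_{i+1}^--y_i^+$ differs from $u_i$ by $O(1/s)$. So for large $s$,
\[
(e_i)\longmapsto\Big(\frac{y_{i+1}^--y_i^+}{|y_{i+1}^--y_i^+|}\Big)
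\]
maps $\mathcal E$ continuously into itself. By Brouwer's theorem it has a fixed point. For this choice, the curves at the pins and the segments $[y_i^+,y_{i+1}^-]$ form a closed $C^1$ curve $\gamma$.

The part of $\gamma$ from $y_i^-$ to $y_{i+1}^+$ lies within distance $4$ of $[p_i,p_{i+1}]$. It avoids the four open balls of these two pins by Lemma~\ref{lem:pin}(ii), and all other balls because the site is good. So $\gamma$ lies in $\overline\Omega$. It satisfies \eqref{eq:stable}. Indeed, each pin contributes a nonnegative amount by Lemma~\ref{lem:pin}(iii), and each long segment contributes $\int|\eta'|^2$. If the total is zero, $\eta$ vanishes at the pins and is constant between them.

Finally, $\gamma$ lies within distance $\theta\sigma r+Cs<\sigma r$ of the curve $rz$. Near the $i$th pin, the angle between $\gamma'$ and $z'(t_i)$ is at most $\arctan h+\arctan\frac14+O(\delta)$. We may take $\delta$ so small that this is less than $\pi/4$. The nearest point projection onto $rz$ is therefore strictly monotone along $\gamma$. It has degree one, since $\gamma$ visits the $n$ columns once and in order. Thus $\gamma$ is a section of the tubular neighbourhood. It is embedded, lies within Hausdorff distance $\sigma r$ of $rz$, and is isotopic to $rz$ inside this neighbourhood.
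\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Part (i) follows from Proposition~\ref{prop:perc} with $r=R$ and from Proposition~\ref{prop:pinned}, since $R\rho^{2/3}=X^{1/3}$.

For (ii) we may assume that $X$ is large. Take $r=C_2\rho^{-2/3}$, with $C_2$ so large that the probability in Proposition~\ref{prop:perc} is at least $1/2$. The ball $B_R$ contains $n_0\ge cX$ disjoint balls of radius $r$. The construction in each of them depends only on the centres in that ball. It succeeds with probability at least $1/2$ conditionally on all other centres. The number of successes thus dominates a binomial variable with parameters $n_0$ and $1/2$. By Hoeffding's inequality it is at least $n_0/4$, except with probability at most $e^{-n_0/8}$. Any nonempty union of the resulting links is a stable taut link, and Proposition~\ref{prop:pinned} shows that it is pinned.
\end{proof}

\end{document}
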